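# Area functions map $\mathrm{BMO}_\rho$ to $\mathrm{BLO}_\rho$ on every doubling space: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Nakai and Yang proved that the squares of the Lusin area function and of the $g_\lambda^*$ function map localized BMO into localized BLO on a doubling metric measure space of dimension $n$. They assumed annular decay for the area function and $\lambda>3n$ for $g_\lambda^*$. We give one short proof of both theorems. It needs no annular decay and works in the sharp range $\lambda>n$, which answers two questions raised in their paper. The only nonelementary result we quote is the John–Nirenberg inequality.

## 1. Introduction

### Setting

The setting is that of [LNY1]. Let $(X,d)$ be a metric space with a regular Borel measure $\mu$. Write $B(x,r)=\{y:d(x,y)<r\}$ and $V(x,r)=\mu(B(x,r))$. We assume that $0<V(x,r)<\infty$ for $r>0$, and that $\mu$ is doubling:

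$$V(x,ar)\le C a^nV(x,r)\qquad(a\ge1).\tag{D}$$

Let $\rho:X\to(0,\infty)$ be *admissible*, meaning that for some $k_0>0$,

$$\frac1{\rho(x)}\le \frac{C}{\rho(y)}\Big(1+\frac{d(x,y)}{\rho(y)}\Big)^{k_0}\qquad(x,y\in X).\tag{A}$$

Call a ball $B(x_0,r)$ *large* if $r\ge\rho(x_0)$, and *small* otherwise. Let $\langle f\rangle_B$ denote the mean of $f$ over $B$. The spaces $\mathrm{BMO}_\rho$ and $\mathrm{BLO}_\rho$ are defined by the finiteness of

$$\|f\|_{\mathrm{BMO}_\rho}=\sup_{B\text{ small}}\big\langle|f-\langle f\rangle_B|\big\rangle_B+\sup_{B\text{ large}}\langle|f|\rangle_B,$$

$$\|f\|_{\mathrm{BLO}_\rho}=\sup_{B\text{ small}}\Big(\langle f\rangle_B-\operatorname*{ess\,inf}_Bf\Big)+\sup_{B\text{ large}}\langle|f|\rangle_B .$$

Let $Q_tf(y)=\int_XQ_t(y,z)f(z)\,d\mu(z)$ for $t>0$. The kernel is jointly measurable and satisfies, for some $\gamma,\delta_1,\delta_2>0$,

$$|Q_t(y,z)|\le \frac{C}{V(y,t)+V(y,d(y,z))}\Big(\frac t{t+d(y,z)}\Big)^{\gamma}\Big(\frac{\rho(y)}{t+\rho(y)}\Big)^{\delta_1},\tag{Q1}$$

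$$|Q_t1(y)|\le C\Big(\frac t{t+\rho(y)}\Big)^{\delta_2}.\tag{Q2}$$

No regularity of the kernel is assumed. As in [LNY1], we assume that the $g$-function is bounded on $L^2$:

$$\int_X\int_0^\infty|Q_tf(y)|^2\,\frac{dt}t\,d\mu(y)\le C\|f\|_{L^2}^2.\tag{Q3}$$

On $X\times(0,\infty)$, define the cones $\Gamma(x)$ and the measure $\sigma$ by

$$\Gamma(x)=\{(y,t):d(x,y)<t\},\qquad d\sigma(y,t)=\frac{d\mu(y)}{V(y,t)}\frac{dt}t .$$

The Lusin area function and the $g_\lambda^*$ function are given by

$$Sf(x)^2=\iint_{\Gamma(x)}|Q_tf(y)|^2\,d\sigma,\qquad g_\lambda^*f(x)^2=\iint_{X\times(0,\infty)}\Big(\frac t{t+d(x,y)}\Big)^\lambda|Q_tf(y)|^2\,d\sigma .$$

### Previous results

On $\mathbb R^n$, Leckband [L] showed that squares of Littlewood–Paley functions map $L^\infty$ to BLO. Meng and Yang [MY] extended this to BMO; see [MNY] for spaces of homogeneous type. For Schrödinger operators, the BMO bound for the $g$-function is due to Dziubański, Garrigós, Martínez, Torrea and Zienkiewicz [DGMTZ]. Its $\mathrm{BMO}_\rho$–$\mathrm{BLO}_\rho$ form is due to Yang, Yang and Zhou [YYZ].

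For $S$ and $g_\lambda^*$ in the setting above, the best result known to us is the main result of Lin, Nakai and Yang [LNY1, Theorems 3.1, 3.2 and Corollaries 3.1, 3.2]. It states that

$$\|(Tf)^2\|_{\mathrm{BLO}_\rho}\le C\|f\|_{\mathrm{BMO}_\rho}^2,\qquad \|Tf\|_{\mathrm{BLO}_\rho}\le C\|f\|_{\mathrm{BMO}_\rho}\tag{1}$$

in the following two cases:

- $T=S$, provided that $X$ has the *$\delta$-annular decay property* for some $\delta\in(0,1]$. This means that $V(x,r+s)-V(x,r)\le K(s/r)^\delta V(x,r)$ for $0<s<r$.
- $T=g_\lambda^*$, provided that $\lambda>3n$.

They leave open whether doubling alone suffices for $S$ [LNY1, Introduction], and whether $\lambda>n$ suffices for $g_\lambda^*$ [LNY1, Remark 3.2(ii)]. Their sequel [LNY2] also assumes annular decay for $S$. The recent Euclidean proofs in [ZW] and [LYZ] use smoothness of the kernel, so they do not apply here.

### What is new

**Theorem.** *Assume* (D), (A) *and* (Q1)–(Q3). *Let $T=S$, or let $T=g_\lambda^*$ with $\lambda>n$. Then* (1) *holds for all $f\in\mathrm{BMO}_\rho$.*

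This contains the four statements cited from [LNY1] and answers both questions affirmatively. The range $\lambda>n$ is sharp (Section 5).

The proof in [LNY1] treats $S$ and $g_\lambda^*$ separately. For each operator it treats large and small balls separately, and it estimates $Q_tf$ afresh on each of several regions. Three observations replace that analysis.

1. **Nearby cones differ by a set of bounded $\sigma$-measure**, above a height comparable to the distance between their vertices. In [LNY1] this set is sliced at fixed $t$. The slices lie in annuli, which is why annular decay is assumed there. We slice at fixed $y$, and the slices are short intervals.
2. **Only two properties of $|Q_tf|^2$ matter:** a pointwise bound and the Carleson condition. Each is proved once, for all scales together.
3. **$(g_\lambda^*f)^2$ is an exact average of cone integrals.** It therefore needs no further kernel estimates.

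The ingredients have classical sources. The Carleson estimate follows Fefferman and Stein [FS], and its Schrödinger version appears in [DGMTZ]. Proposition 2 is a one-sided relative of the fact that the balayage of a Carleson measure lies in BMO [G, Chapter VI]. Integrating a sharp truncation first in $t$ is familiar from estimates for Marcinkiewicz integrals. Majorizing $g_\lambda^*$ by area functions of growing aperture is also standard. We use an identity instead, because majorization does not preserve BLO.

We quote the John–Nirenberg inequality on doubling spaces [CW, ABKY] in the following form, where the supremum is over all balls:

$$\big\langle|f-\langle f\rangle_B|^2\big\rangle_B^{1/2}\le C\sup_{B'}\big\langle|f-\langle f\rangle_{B'}|\big\rangle_{B'}.\tag{JN}$$

### Notation

Fix $0<\varepsilon\le\min\{\gamma,\delta_1,\delta_2\}$. When treating $g_\lambda^*$, require also that $2\varepsilon<\lambda-n$. Put

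$$m(y,t)=\min\{1,\rho(y)/t\}.$$

The constants $C$, and those implicit in $\lesssim$, depend only on $\varepsilon$, $\lambda$ and the constants in the hypotheses.

We use two immediate consequences of doubling. First, if $d(x,y)<t$, then $B(x,t)\subset B(y,2t)$, so

$$V(x,t)\lesssim V(y,t).\tag{2}$$

Second, let $h\ge0$ and $\alpha\in\{\varepsilon,1\}$. Splitting into the shells $2^{j-1}r\le d(y,z)<2^jr$ gives

$$\int_{d(y,z)\ge r}\Big(\frac r{d(y,z)}\Big)^{\alpha}\frac{h(z)\,d\mu(z)}{V(y,d(y,z))}\lesssim\sum_{j\ge1}2^{-j\alpha}\langle h\rangle_{B(y,2^jr)}.\tag{3}$$

## 2. Cone integrals

**Lemma 1.** *If $d(x,x')\le2r$, then the set $E=\{(y,t)\in\Gamma(x)\setminus\Gamma(x'):t>4r\}$ satisfies $\sigma(E)\lesssim1$.*

*Proof.* If $(y,t)\in E$, then

$$d(x,y)<t\le d(x',y)\le d(x,y)+2r.$$

Thus $d(x,y)>2r$, and for fixed $y$ the variable $t$ lies in an interval of length $2r$. By (2), we also have $tV(y,t)\gtrsim d(x,y)V(x,d(x,y))$. Integrating first in $t$, and then using (3) with $h=1$ and $\alpha=1$, we get

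$$\sigma(E)\lesssim\int_{d(x,y)\ge2r}\frac{2r}{d(x,y)}\,\frac{d\mu(y)}{V(x,d(x,y))}\lesssim1.\qquad\blacksquare$$

For a measurable function $u\ge0$ on $X\times(0,\infty)$, put

$$\mathcal Au(x)=\iint_{\Gamma(x)}u\,d\sigma.$$

Say that $u$ is *$M$-controlled* if, for all $(y,t)$ and all balls $B=B(x_0,r)$,

$$u(y,t)\le M\,m(y,t)^{2\varepsilon}\qquad\text{and}\qquad\int_B\int_0^ru(y,t)\,\frac{dt}t\,d\mu(y)\le M\mu(B).$$

We call these the pointwise bound and the Carleson bound. The first implies $u\le M$.

**Proposition 2.** *If $u$ is $M$-controlled, then*

*(a) $\langle\mathcal Au\rangle_B\le\mathcal Au(x')+CM$ for every ball $B$ and every $x'\in B$;*

*(b) $\langle\mathcal Au\rangle_B\le CM$ for every large ball $B$.*

*Proof.* Let $B=B(x_0,r)$. Write $\mathcal Au=L+H$, where $L$ is the part of the integral with $t\le4r$, and $H$ is the part with $t>4r$. By Tonelli's theorem and the Carleson bound,

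$$\int_BL\,d\mu=\int_{5B}\int_0^{4r}u(y,t)\,\frac{\mu(B\cap B(y,t))}{V(y,t)}\,\frac{dt}t\,d\mu(y)\le M\mu(5B)\lesssim M\mu(B).$$

Since $u\le M$, Lemma 1 gives $H(x)\le H(x')+CM$ for all $x,x'\in B$. Hence

$$\langle\mathcal Au\rangle_B\le H(x')+CM\qquad(x'\in B).\tag{4}$$

This proves (a), because $H\le\mathcal Au$.

For (b), note that if $d(x_0,y)<t$, then (A) gives

$$\frac t{\rho(x_0)}\lesssim\Big(1+\frac t{\rho(y)}\Big)^{k_0+1}\lesssim m(y,t)^{-(k_0+1)}.$$

Also, $\int_{B(x_0,t)}V(y,t)^{-1}d\mu(y)\lesssim1$ by (2). So when $r\ge\rho(x_0)$, the pointwise bound yields

$$H(x_0)\lesssim M\int_{4r}^\infty\Big(\frac{\rho(x_0)}t\Big)^{2\varepsilon/(k_0+1)}\frac{dt}t\lesssim M.$$

Now take $x'=x_0$ in (4). $\blacksquare$

## 3. The density $|Q_tf|^2$

**Lemma 3.** *If $\|f\|_{\mathrm{BMO}_\rho}\le1$, then $u(y,t)=|Q_tf(y)|^2$ is $C$-controlled.*

*Proof.* Let $B=B(x_0,r)$, $y\in B$ and $0<t\le r$. Put $c=\langle f\rangle_{2B}$.

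*Averages of $f$.* The mean oscillation of $f$ over any ball is at most $2$. So the means of $f$ over two nested balls of comparable measure differ by $O(1)$. Since $B(y,r)\subset2B\subset B(y,3r)$, we may apply this along the chain $2B,\ B(y,r),\ B(y,2r),\ B(y,4r),\dots,B(y,R)$. This gives

$$\langle|f-c|\rangle_{B(y,R)}\lesssim1+\log(R/r)\qquad(R\ge r).\tag{5}$$

For $R=\max\{r,\rho(y)\}$ the ball $B(y,R)$ is large, so $\langle|f|\rangle_{B(y,R)}\le1$. Therefore

$$|c|\lesssim1+\log(R/r)\lesssim\max\{1,\rho(y)/r\}^{\varepsilon}.\tag{6}$$

*The kernel.* Suppose that either $h$ vanishes on $B(y,r)$, or $t=r$. Then (Q1) and (3) give

$$|Q_th(y)|\le\int_X|Q_t(y,z)h(z)|\,d\mu(z)\lesssim m(y,t)^\varepsilon\Big(\frac tr\Big)^\varepsilon\sum_{j\ge0}2^{-j\varepsilon}\langle|h|\rangle_{B(y,2^jr)}.\tag{7}$$

When $t=r$, the term $j=0$ accounts for the integral over $B(y,r)$. Combining (Q2) with the case $h=1$, $r=t$ of (7), we obtain, for all $y$ and $t$,

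$$|Q_t1(y)|\lesssim\min\{t/\rho(y),\ \rho(y)/t\}^{\varepsilon}.\tag{8}$$

*The pointwise bound.* Given $(y,t)$, take $B=B(y,t)$, so that $r=t$. By (5) and (7), $|Q_t(f-c)(y)|\lesssim m(y,t)^\varepsilon$. By (6) and (8), $|c\,Q_t1(y)|\lesssim m(y,t)^\varepsilon$. Both integrals converge absolutely, and adding them gives $|Q_tf(y)|\lesssim m(y,t)^\varepsilon$.

*The Carleson bound.* For an arbitrary ball $B=B(x_0,r)$, write

$$f=f_1+f_2+c,\qquad f_1=(f-c)\mathbf 1_{2B},\qquad f_2=(f-c)\mathbf 1_{X\setminus2B}.$$

By (Q3) and (JN),

$$\int_B\int_0^r|Q_tf_1(y)|^2\,\frac{dt}t\,d\mu(y)\lesssim\int_{2B}|f-c|^2\,d\mu\lesssim\mu(B).$$

For $y\in B$, the function $f_2$ vanishes on $B(y,r)$. So (5) and (7) give

$$\int_0^r|Q_tf_2(y)|^2\,\frac{dt}t\lesssim\int_0^r\Big(\frac tr\Big)^{2\varepsilon}\frac{dt}t\lesssim1.$$

Finally, for $y\in B$, (6) and (8) give

$$|c|^2\int_0^r|Q_t1(y)|^2\,\frac{dt}t\lesssim\max\{1,\rho(y)/r\}^{2\varepsilon}\,\min\{1,r/\rho(y)\}^{2\varepsilon}=1.$$

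Integrate the last two estimates over $y\in B$ and add the three contributions. $\blacksquare$

## 4. Proof of the Theorem

By homogeneity, assume $\|f\|_{\mathrm{BMO}_\rho}\le1$. Put $u(y,t)=|Q_tf(y)|^2$ and $F=(Tf)^2$. It suffices to prove

$$\langle F\rangle_B\le F(x)+C\quad(\text{all }B,\ x\in B),\qquad\quad\langle F\rangle_B\le C\quad(B\text{ large}).\tag{9}$$

Indeed, every ball lies in a large ball, so (9) shows that $F$ is integrable on every ball. Taking the infimum over $x\in B$ then gives $\|F\|_{\mathrm{BLO}_\rho}\lesssim1$. By the Cauchy–Schwarz inequality,

$$\langle Tf\rangle_B\le\langle F\rangle_B^{1/2}\le Tf(x)+C^{1/2}\qquad(x\in B),$$

and $\langle Tf\rangle_B\le C^{1/2}$ for large $B$. Hence $\|Tf\|_{\mathrm{BLO}_\rho}\lesssim1$ as well.

**The case $T=S$.** Here $F=\mathcal Au$, so (9) follows from Lemma 3 and Proposition 2.

**The case $T=g_\lambda^*$.** We have the identity

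$$\Big(\frac t{t+d(x,y)}\Big)^\lambda=\int_0^\infty\mathbf 1_{\{d(x,y)<at\}}\,\frac{\lambda\,da}{(1+a)^{\lambda+1}}.$$

Insert it in the definition of $g_\lambda^*$, apply Tonelli's theorem, and replace $t$ by $t/a$. This gives

$$F(x)=\int_0^\infty\mathcal Au_a(x)\,\frac{\lambda\,da}{(1+a)^{\lambda+1}},\qquad u_a(y,t)=\frac{V(y,t)}{V(y,t/a)}\,u(y,t/a).\tag{10}$$

By (D), the ratio of volumes is $\lesssim(1+a)^n$. Since $m(y,t/a)\le(1+a)\,m(y,t)$, Lemma 3 gives

$$u_a(y,t)\lesssim(1+a)^{n+2\varepsilon}\,m(y,t)^{2\varepsilon}.$$

For a ball $B$ of radius $r$, it also gives

$$\int_B\int_0^ru_a\,\frac{dt}t\,d\mu\lesssim(1+a)^n\int_B\int_0^{r/a}u\,\frac{dt}t\,d\mu\lesssim(1+a)^n\Big(1+\log^+\frac1a\Big)\mu(B).$$

Here we used the Carleson bound for $t\le r$ and, if $a<1$, the bound $u\lesssim1$ for $r<t<r/a$. Thus $u_a$ is $M_a$-controlled with

$$M_a=C(1+a)^{n+2\varepsilon}\Big(1+\log^+\frac1a\Big).$$

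Because $n+2\varepsilon<\lambda$, the function $a\mapsto M_a$ is integrable against the probability measure $\lambda(1+a)^{-\lambda-1}da$. Apply Proposition 2 to each $u_a$, and integrate (a) and (b) against this measure. By (10), the result is (9). $\blacksquare$

## 5. Remarks

**The range $\lambda>n$ is sharp.** Take $X=\mathbb R^n$ with Lebesgue measure and $\rho\equiv1$. Let $Q_tf(y)=t\langle f\rangle_{B(y,t)}$ for $t<1$, and $Q_t=0$ for $t\ge1$. Then (Q1) and (Q2) hold for any $\gamma,\delta_1>0$ and $\delta_2\in(0,1)$. Condition (Q3) holds because $\|Q_tf\|_{L^2}\le t\|f\|_{L^2}$ for $t<1$. The constant function $1$ belongs to $\mathrm{BMO}_\rho$, but for $0<\lambda\le n$ and every $x$,

$$g_\lambda^*1(x)^2=\frac1{|B(0,1)|}\int_0^1t\,dt\int_{\mathbb R^n}\frac{dv}{(1+|v|)^\lambda}=\infty.$$

**Annular decay is a real restriction.** Suppose that $\mu(\{z\})>0$ and $x\ne z$, and put $r=d(x,z)$. Then $V(x,r+s)-V(x,r)\ge\mu(\{z\})$ for every $s>0$, so annular decay fails. The Theorem therefore covers spaces excluded from [LNY1, Theorem 3.1], such as $\mathbb Z^n$ with counting measure.

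**Other $L^2$ hypotheses.** Remarks 3.1 and 3.2(i) of [LNY1] replace (Q3) by the $L^2$-boundedness of $S$ or of $g_\lambda^*$. These variants are included. By Tonelli's theorem, the left side of (Q3) equals $\|Sf\|_{L^2}^2$, and $Sf\le2^{\lambda/2}g_\lambda^*f$ pointwise.
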